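\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dic}{\vec\chi}

\title{Subdivisions in digraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mader proved that in graphs of large girth, minimum degree
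$\max\{\Delta(H),3\}$ forces a subdivision of a given graph $H$.
Picasarri-Arrieta and Rambaud conjectured a directed analogue in terms of
digirth and dichromatic number. We disprove their conjecture, already for
acyclic digraphs of maximum degree three. We then prove that Mader's theorem
does extend to acyclic digraphs if girth is used in place of digirth: for
$k\ge2$ and every acyclic digraph $F$ with $\Delta(F)\le k$, every digraph of
minimum out-degree at least $k$ and sufficiently large girth contains a
subdivision of $F$. In particular, this holds for the transitive tournament on
$k+1$ vertices, for which the degree bound is best possible.
\end{abstract}

\section{Introduction}

Which degree conditions force a subdivision of a given graph? Mader
\cite{Mader67} showed that large average degree forces a subdivision of $K_k$.
By results of Bollob\'as and Thomason \cite{BT} and of Koml\'os and Szemer\'edi
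\cite{KS}, the threshold has order $k^2$. When short cycles are excluded, the
threshold drops to the obvious lower bound.

\begin{theorem}[Mader \cite{Mader98}]\label{thm:mader}
For every graph $H$, every graph of minimum degree at least
$\max\{\Delta(H),3\}$ and sufficiently large girth contains a subdivision of
$H$.
\end{theorem}

For complete graphs $H$, K\"uhn and Osthus \cite{KO} showed that girth $27$ is
enough.

In a subdivision of a digraph, every arc is replaced by a directed path with
the same direction. Here degree conditions are much weaker. Thomassen
\cite{Thomassen} constructed digraphs of arbitrarily large minimum out-degree
without an even directed cycle, and these contain no subdivision of the
complete digraph on three vertices. In 1985, Mader \cite{Mader85} conjectured
that large minimum out-degree does force a subdivision of the transitive
tournament $TT_k$, and hence of every acyclic digraph. He proved this for $k=4$
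\cite{Mader96}. Further special cases were obtained in \cite{ACHLMT,GSS}, and
the version for immersions is due to Lochet \cite{Lochet}. The conjecture was
very recently proved by Chang, Cheng, Wang and Wei \cite{CCWW}. They showed that
minimum out-degree $27k^4$ suffices, and noted that order $k^2$ is necessary.

The \emph{dichromatic number} $\dic(D)$ is the least number of colors in a
vertex coloring of $D$ with no monochromatic directed cycle. Aboulker, Cohen,
Havet, Lochet, Moura and Thomass\'e \cite{ACHLMT} proved that large dichromatic
number forces a subdivision of any given digraph. Picasarri-Arrieta and Rambaud
\cite{PR} studied how both kinds of threshold decrease when the \emph{digirth},
the length of a shortest directed cycle, is large. For instance, they proved
that minimum out-degree two and large digirth force two long internally
disjoint directed paths with the same ends; see \cite{CHHLWZ,ZC} for sharper
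bounds. They proposed the following analogue of Theorem~\ref{thm:mader}.

\begin{conjecture}[Picasarri-Arrieta and Rambaud \cite{PR}]\label{conj}
There is a function $f$ such that, for every digraph $F$, every digraph $D$
with $\dic(D)\ge f(\Delta(F))$ and sufficiently large digirth contains a
subdivision of $F$.
\end{conjecture}

Our first result disproves this conjecture.

\begin{theorem}\label{thm:counter}
For all integers $c\ge1$ and $g\ge2$, there is a digraph with dichromatic
number at least $c$ and digirth greater than $g$ whose underlying graph has
treewidth at most $2c-2$. Consequently, Conjecture~\ref{conj} is false, even if
$F$ is required to be acyclic, planar and of maximum degree three.
\end{theorem}

Our main result shows that Theorem~\ref{thm:mader} nevertheless has a directed
analogue for acyclic digraphs. One has to use the girth of the underlying
graph, and then the minimum out-degree is enough.

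\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $F$ be an acyclic digraph with $\Delta(F)\le k$. Then
every digraph $D$ with $\delta^+(D)\ge k$ and sufficiently large girth contains
a subdivision of $F$. In particular, this holds for $F=TT_{k+1}$.
\end{theorem}

An Eulerian orientation of a $(2k-2)$-regular graph of large girth \cite{Sachs}
has all out-degrees equal to $k-1$, so it contains no subdivision of
$TT_{k+1}$. Thus Theorem~\ref{thm:main} determines the exact threshold in
Mader's conjecture for digraphs of large girth.

In fact, we only need to exclude two kinds of short cycles: directed cycles,
and cycles formed by two directed paths with the same ends. A digraph is
\emph{$g$-geodetic} if for all vertices $x,y$, not necessarily distinct, there
is at most one directed walk of length at most $g$ from $x$ to $y$. Every
digraph of girth greater than $2g$ is $g$-geodetic, so Theorem~\ref{thm:main}
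is a special case of the following statement.

\begin{theorem}\label{thm:geodetic}
Let $k\ge2$. Let $F$ be an acyclic digraph in which all in-degrees and
out-degrees are at most $k$, and every vertex of out-degree $k$ is a source.
Then there is an integer $g$ such that every $g$-geodetic digraph $D$ with
$\delta^+(D)\ge k$ contains a subdivision of $F$.
\end{theorem}

Our proof takes three ideas from Chang, Cheng, Wang and Wei \cite{CCWW}. These
are the selection of disjoint paths by a second moment condition
(Lemma~\ref{lem:select}), the construction of random walks in stages with a cap
on the visits to each vertex (Lemma~\ref{lem:walk}), and the summation of the
second moment over all targets (Lemma~\ref{lem:cost}). The new difficulty is
that a branch vertex may need all $k$ of its outgoing arcs, or $k$ incoming
arcs, although nothing is assumed about in-degrees. We therefore build a walk
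that gives up at most one arc, and only at every second step. A weighting by
parity then shows that many vertices are entered through $k$ different arcs. A
nested sequence of extremal choices makes such a vertex accessible from all
earlier branch vertices simultaneously.

\subsection{Applications}

A digraph with dichromatic number at least $k+1$ has a subdigraph of minimum
out-degree at least $k$. Hence Conjecture~\ref{conj} becomes true for acyclic
digraphs when digirth is replaced by girth.

\begin{corollary}\label{cor:dic}
For every acyclic digraph $F$, every digraph $D$ with
$\dic(D)\ge\max\{\Delta(F),2\}+1$ and sufficiently large girth contains a
subdivision of $F$.
\end{corollary}

Mader \cite{Mader85} showed that minimum out-degree $k$ does not in general
force $k$ internally disjoint directed paths from one vertex to another. Also,
the out-degree that forces a subdivision of an oriented cycle, which is finite
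by \cite{GSS}, must grow with the length of the cycle. Both phenomena disappear
for large girth.

\begin{corollary}
Let $k\ge2$, and let $C$ be an orientation of a cycle.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every digraph of minimum out-degree at least $k$ and sufficiently large
girth has distinct vertices $x,y$ with $k$ internally disjoint directed paths
from $x$ to $y$.
\item Every digraph of minimum out-degree at least two and sufficiently large
girth contains a subdivision of $C$.
\end{enumerate}
\end{corollary}

Both parts follow from Theorem~\ref{thm:main}, apart from the trivial case in
which $C$ is directed.

\medskip
Section~\ref{sec:prelim} contains three elementary lemmas. In
Section~\ref{sec:walk}, we construct the random walk, and in
Section~\ref{sec:branch}, we use it to find the branch vertices.
Theorems~\ref{thm:geodetic} and~\ref{thm:counter} are proved in
Section~\ref{sec:proof}. We close with some open problems.

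\paragraph{Notation.}
Digraphs are finite and nonempty, and have no loops or parallel arcs. We write
$V(D)$ and $A(D)$ for the vertex set and arc set of $D$, and $\delta^+(D)$ for
its minimum out-degree. The maximum degree $\Delta(D)$, the girth and the
treewidth $\tw(D)$ refer to the underlying multigraph, in which two opposite
arcs form a cycle of length two. A \emph{source} is a vertex of in-degree zero.
From now on, all walks and paths are directed. For real vectors, $\|\cdot\|$
is the Euclidean norm, and inequalities and absolute values are taken
coordinatewise.

\section{Preliminaries}\label{sec:prelim}

We first need a weak form of \cite[Lemma 2.1]{CCWW}. We include a short version
of its proof.

\begin{lemma}[Chang, Cheng, Wang and Wei \cite{CCWW}]\label{lem:select}
Let $A_1,\dots,A_n$ be random subsets of a finite set, and let
$\mu_i(w):=\Prb(w\in A_i)$. If $\sum_i\|\mu_i\|^2\le1/n$, then there are
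pairwise disjoint sets $B_1,\dots,B_n$ with $\Prb(A_i=B_i)>0$ for every $i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let
$\gamma:=\sum_i\|\mu_i\|^2$. For a possible value $B$ of $A_1$, put
\[
Y(B):=\sum_{w\in B}\Bigl(\mu_1(w)+\sum_{i\ge2}\frac{\mu_i(w)^2}{\mu_1(w)}\Bigr).
\]
Then $\E Y(A_1)\le\gamma$, so some possible value $B_1$ has $Y(B_1)\le\gamma$.
Since $2\mu_i(w)\le\mu_1(w)+\mu_i(w)^2/\mu_1(w)$ for $w\in B_1$, each $A_i$
with $i\ge2$ meets $B_1$ with probability at most $\gamma/2$. Condition each of
these sets on being disjoint from $B_1$. The new sum of squared norms is at
most $\gamma/(1-\gamma/2)^2\le\gamma/(1-\gamma)\le1/(n-1)$, and the induction
hypothesis applies.
\end{proof}

The next lemma is the standard round-robin argument from fair division.

\begin{lemma}\label{lem:robin}
Let $d\le k$, and let $w_1,\dots,w_d$ be nonnegative weight functions on a
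finite set $N$. Suppose that $w_i(N\setminus U)\ge\sigma_i$ for every $i$ and
every set $U$ with $|U|\le k-1$. Then there are pairwise disjoint sets
$U_1,\dots,U_d\subseteq N$ with $w_i(U_i)\ge\sigma_i/k$ for every $i$.
\end{lemma}

\begin{proof}
Let the indices take turns in cyclic order. On its turn, $i$ puts into $U_i$ a
remaining element of largest $w_i$-weight. At most $k-1$ elements are taken
before the first turn of $i$. The other elements split into consecutive groups
of size at most $k$, each starting with an element of $U_i$ that has the
largest $w_i$-weight in its group.
\end{proof}

Now fix a digraph $D$ and an integer $k\ge2$. For $a\in\mathbb R^{A(D)}$,
define $\bar a\in\mathbb R^{V(D)}$ by $\bar a(y):=\sum_{uy\in A(D)}a(uy)$. We
use the inner product
\[
\langle a,b\rangle_*:=a\cdot b+\bar a\cdot\bar b
\]
on $\mathbb R^{A(D)}$, and write $\|\cdot\|_*$ for its norm.

\begin{definition}
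The \emph{spread} of a nonnegative vector $a\in\mathbb R^{A(D)}$ is the vector
$s(a)\in\mathbb R^{V(D)}$ given by
\[
s(a)(y):=\min_{|U|\le k-1}\ \sum_{uy\in A(D),\ u\notin U}a(uy).
\]
\end{definition}

Thus $s(a)(y)$ is the weight that still enters $y$ after its $k-1$ heaviest
incoming arcs are removed. Clearly $0\le s(a)\le\bar a$, and $a\le b$ implies
$s(a)\le s(b)$.

\begin{lemma}\label{lem:spread}
For nonnegative $a,b\in\mathbb R^{A(D)}$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|s(a)\|\ge\|\bar a\|-\sqrt{k-1}\,\|a\|$.
\item $\|s(a)-s(b)\|\le k\|a-b\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a|_y$ be the restriction of $a$ to the arcs entering $y$. By the
Cauchy--Schwarz inequality, any $k-1$ of its entries sum to at most
$\sqrt{k-1}\,\|a|_y\|$. Hence $\|\bar a-s(a)\|\le\sqrt{k-1}\,\|a\|$, which
gives (i). In the same way,
\[
|s(a)(y)-s(b)(y)|\le|\bar a(y)-\bar b(y)|+\sqrt{k-1}\,\|(a-b)|_y\|,
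\]
and (ii) follows because $1+\sqrt{k-1}\le k$.
\end{proof}

\section{Random walks with few visits to each vertex}\label{sec:walk}

Let $k$ and $F$ be as in Theorem~\ref{thm:geodetic}, and let $m:=|V(F)|$. We
fix the parameters for its proof. Put
\[
\lambda:=1+\frac1{4k},\qquad \varepsilon:=(200mk^5)^{-2}.
\]
Choose an integer $r$ sufficiently large in terms of $k$ and $m$, and put
\[
\tau:=2^{-r/100},\quad \kappa:=2^{-r/10},\quad \theta:=2^{-r/5},\quad
\zeta:=(\varepsilon/2)^m\theta,\quad K:=m(k^{r+2}+kr/\kappa).
\]
Finally, choose an even integer $L$ sufficiently large in terms of $k,m,r$, and
put $\alpha:=2^{-L/10}$. The symbols $o(1)$ and $O(1)$ refer to $L\to\infty$
with $k,m,r$ fixed, and are uniform in everything else.

Throughout this section and the next, $D$ is a $(2L+1)$-geodetic digraph in
which every out-degree is exactly $k$.

Consider a random infinite walk $X_0,X_1,\dots$ in $D$ with a fixed first
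vertex. A \emph{history} is a finite walk $h$ that occurs as an initial segment
with positive probability. Its length is $|h|$, and its positions are numbered
$0,\dots,|h|$. An \emph{extension} of $h$ is a history that has $h$ as an
initial segment, possibly $h$ itself.

\begin{definition}
A random walk is \emph{fair} if, conditional on any history $h$, the next
vertex is uniformly distributed on
\begin{enumerate}[label=\textup{(\roman*)}]
\item all $k$ out-neighbors of the current vertex, if $|h|$ is even;
\item a set of at least $k-1$ out-neighbors of the current vertex, which may
depend on $h$, if $|h|$ is odd.
\end{enumerate}
\end{definition}

Let $\omega_i:=1$ for even $i$ and $\omega_i:=\lambda$ for odd $i$. Given a
fair walk and an integer $T$, called the \emph{horizon}, we count weighted
visits by
\[
\psi_{h,d}(y):=\sum_{|h|+d\le i<T}\omega_i\,\Prb(X_i=y\mid h).
\]
Conditional on $h$, any prescribed continuation by $d$ steps has probability at
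most $2^{-\lfloor d/2\rfloor}$. If $d\le2L+1$, such a continuation is
determined by its last vertex. So the conditional distribution of $X_{|h|+d}$
has norm at most $2^{(1-d)/4}$, and so does the distribution of the arc
entering it. Summing a geometric series, we obtain
\begin{equation}\label{eq:near}
\Bigl\|\sum_{i=|h|+d}^{|h|+2L+1}\omega_i\,\Prb(X_i=\cdot\mid h)\Bigr\|
\le10\cdot2^{-d/4}\qquad(1\le d\le 2L+1),
\end{equation}
and the same bound with the arc $X_{i-1}X_i$ in place of $X_i$.

\begin{lemma}\label{lem:walk}
There are a fair walk in $D$ and a horizon $T$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\psi_{h,2L}\|_\infty\le2\alpha$ for every history $h$;
\item $\|\psi_{h,r}\|\le3\theta$ for every history $h$;
\item $\|\psi_{h_0,2L}\|\ge\theta/2$, where $h_0$ is the history of length
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
At stage $t=0,1,\dots$, we construct for every vertex $x$ a fair walk $W^t_x$
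starting at $x$, such that the vector
\[
\varphi^t_x(y):=\sum_{L\le i<tL}\omega_i\,\Prb(W^t_x\text{ is at $y$ at time }i)
\]
satisfies
\begin{equation}\label{eq:stage}
\|\varphi^t_x\|_\infty\le\alpha\qquad\text{and}\qquad\|\varphi^t_x\|\le2\theta.
\end{equation}
Let $W^0_x$ be the simple random walk, so that $\varphi^0_x=0$. We stop after
the first stage $t$ at which $\|\varphi^t_x\|\ge\theta$ for some $x$.

Suppose that we have not stopped after stage $t$, and fix $x$. The walks of
length at most $L$ from $x$ form a complete $k$-ary tree of depth $L$ in $D$.
Given a set $Z$ of its leaves, define the \emph{dead} vertices of this tree
from the leaves upwards. A leaf is dead if it lies in $Z$. A non-leaf of even
depth is dead if it has a dead child, and a vertex of odd depth is dead if it
has at least two dead children. By induction, a dead vertex of depth $L-d$ has
at least $2^{d/2}$ descendants in $Z$.

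Let $M:=\lceil\alpha^{-2}\rceil$, so that $M<2^{L/4}$, and suppose that
$|Z|<M$. Then no vertex of depth at most $L/2$ is dead. Let $W_Z$ be the walk
that starts at $x$, moves $L$ times to a uniformly random child that is not
dead, and then follows $W^t_z$ from the leaf $z$ it has reached. Since $L$ is
even, $W_Z$ is fair. Its weighted visits at times $L\le i<(t+1)L$ are counted
by
\[
\varphi_Z=\nu_Z+\E\,\varphi^t_z,
\]
where $\nu_Z$ comes from the times $i<2L$ and the expectation is over the
random leaf $z$. By \eqref{eq:near}, $\|\nu_Z\|\le10\cdot2^{-L/4}\le\alpha/4$.
In particular, $\|\varphi_Z\|\le2\theta$.

\begin{claim}\label{cl:prune}
There is a set $Z$ with $|Z|<M$ and $\|\varphi_Z\|_\infty\le\alpha$.
\end{claim}

Suppose otherwise. Starting with $Z=\varnothing$, repeat the following step $M$
times. Choose $y$ with $\varphi_Z(y)>\alpha$. By \eqref{eq:stage} we have
$\nu_Z(y)>0$, so some leaf $z\notin Z$ has a walk of length less than $L$ to
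$y$. Add $z$ to $Z$. The leaves added are distinct. As $D$ is
$(2L+1)$-geodetic, the $M$ chosen vertices $y$ are therefore distinct too.

Let $\varphi$ be the uniform average of $\varphi^t_z$ over all leaves $z$. The
first $L/2$ steps of $W_Z$ are those of a simple random walk. So are the next
$L/2$ steps, unless the vertex reached at depth $L/2$ has a descendant in $Z$.
Hence the distribution of the leaf reached by $W_Z$ is within total variation
distance $M2^{-L/2}\le1/4$ of the uniform distribution. Since
$0\le\varphi^t_z\le\alpha$, each chosen vertex $y$ satisfies, at the step when
it is chosen,
\[
\alpha<\varphi_Z(y)\le\alpha/4+\varphi(y)+\alpha/4.
\]
It follows that $\|\varphi\|\ge\sqrt M\alpha/2\ge1/2$. But $\varphi$ is an
average of vectors of norm less than $\theta$, a contradiction.
\hfill$\blacksquare$

\medskip
Set $W^{t+1}_x:=W_Z$ for a set $Z$ given by Claim~\ref{cl:prune}. This
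maintains \eqref{eq:stage}. Since
$(t-1)L\le\|\varphi^t_x\|_1\le\alpha|V(D)|$, the construction stops at some
stage $t$. Choose $x$ with $\|\varphi^t_x\|\ge\theta$, and take the walk
$W^t_x$ with horizon $T:=tL$. Then (iii) follows from \eqref{eq:near} with
$d=L$.

Let $h$ be a history and put $j:=\lceil|h|/L\rceil$. Conditional on $h$, the
weighted visits at times $(j+1)L\le i<T$ are counted by an average of vectors
$\varphi^{t-j}_z$, or by the zero vector if $j\ge t$. All earlier times are
less than $|h|+2L$. Thus \eqref{eq:near} and \eqref{eq:stage} give
\[
\|\psi_{h,2L}\|_\infty\le\alpha+10\cdot2^{-L/2}\le2\alpha
\qquad\text{and}\qquad
\|\psi_{h,r}\|\le2\theta+10\cdot2^{-r/4}\le3\theta.\qedhere
\]
\end{proof}

\section{Finding the branch vertices}\label{sec:branch}

Fix a walk and a horizon as in Lemma~\ref{lem:walk}. For a history $h$, let
$\cL(h)$ be the set of extensions $p$ of $h$ with $|h|+2L\le|p|<T$. The
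\emph{weight} of $p$ in $\cL(h)$ is $\omega_{|p|}\Prb(p\mid h)$, and the
\emph{middle} of $p$ is the set of its vertices in positions
$|h|+r,\dots,|p|-r$.

Let $a_h(uy)$ be the total weight of the members of $\cL(h)$ with last arc
$uy$, so that $\bar a_h=\psi_{h,2L}$. Let $q_h(w,y)$ be the total weight of the
members of $\cL(h)$ that end at $y$ and have $w$ in their middle, and put
\[
c_h(y):=\Bigl(\sum_wq_h(w,y)^2\Bigr)^{1/2}.
\]

\begin{definition}
A history $h$ is \emph{linked} to a vertex $y$ if $c_h(y)<\kappa\,s(a_h)(y)$.
\end{definition}

Informally, the walks from $h$ to $y$ then enter $y$ through at least $k$
different arcs, and their middles overlap very little.

\begin{lemma}\label{lem:cost}
Every history $h$ satisfies $\|c_h\|\le9\theta^2$.
\end{lemma}

\begin{proof}
Fix $w$. We have $q_h(w,\cdot)\le\sum_p\Prb(p\mid h)\,\psi_{p,r}$, where $p$
ranges over the extensions of $h$ that end at $w$ and satisfy $|h|+r\le|p|<T$.
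The coefficients in this sum add up to at most $\psi_{h,r}(w)$. Hence
$\|q_h(w,\cdot)\|\le3\theta\,\psi_{h,r}(w)$ by Lemma~\ref{lem:walk}(ii).
Squaring and summing over $w$ gives
$\|c_h\|\le3\theta\|\psi_{h,r}\|\le9\theta^2$.
\end{proof}

We also have to keep the branch vertices apart.

\begin{definition}\label{def:avoid}
A history $h$ \emph{avoids} a set $S\subseteq V(D)$ if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ has no walk of length at most $r$ from $S$ to the last vertex of $h$;
\item no extension of $h$ by at most $r+1$ steps ends in $S$.
\end{enumerate}
\end{definition}

The following lemma is the main step of the proof.

\begin{lemma}\label{lem:nested}
There are sets of histories $\cH_1\subseteq\dots\subseteq\cH_m$ with the
following property. Let $1\le j\le m$, let $h_i\in\cH_i$ for $1\le i<j$, and
let $S\subseteq V(D)$ with $|S|\le K$. Then there is a history $h_j\in\cH_j$
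avoiding $S$ such that, for all $1\le i<j$, every extension of $h_i$ by one or
two steps is linked to the last vertex of $h_j$.
\end{lemma}

\begin{proof}
A history $h'$ lies \emph{between} $h$ and $h''$ if it extends $h$ and is
extended by $h''$. Call a set of histories \emph{convex} if it contains every
history between two of its members. Let $\cH_m$ be the set of all histories of
length less than $T$.

Suppose that a nonempty convex set $\cH_j\subseteq\cH_m$ has been defined.
Define $a^j_h$ like $a_h$, but count only the members of $\cL(h)\cap\cH_j$.
Choose $p_j\in\cH_j$ maximizing $\|a^j_{p_j}\|_*$, and put
\[
b_j:=a^j_{p_j},\qquad\theta_j:=\|b_j\|_*.
\]
If $j\ge2$, let $\cH_{j-1}$ consist of the extensions $p\in\cH_j$ of $p_j$ such
that every history $h$ between $p_j$ and $p$ satisfies
\begin{equation}\label{eq:stable}
\langle a^j_h,b_j\rangle_*\ge(1-\varepsilon)\theta_j^2.
\end{equation}
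This set is convex and contains $p_j$. By Lemma~\ref{lem:walk}(i), all entries
of $b_j$ and $\bar b_j$ are at most $2\alpha$.

\begin{claim}\label{cl:large}
For every $j$, we have $\theta_j\ge(\varepsilon/2)^{m-j}\theta/2\ge\zeta$.
\end{claim}

For $j=m$, this follows from Lemma~\ref{lem:walk}(iii). Assume that it holds
for some $j\ge2$. Let $\mathcal M$ be the set of minimal extensions of $p_j$ in
$\cH_j\setminus\cH_{j-1}$. Each $h\in\mathcal M$ violates \eqref{eq:stable},
and $\sum_{h\in\mathcal M}\Prb(h\mid p_j)\le1$. A history counted by $b_j$
either lies in $\cH_{j-1}$ or extends exactly one $h\in\mathcal M$. Therefore
\[
b_j=a^{j-1}_{p_j}+\sum_{h\in\mathcal M}\Prb(h\mid p_j)\,a^j_h+R,
\]
where $R\ge0$ comes from histories that extend a member of $\mathcal M$ by
fewer than $2L$ steps. We have $\|R\|_1\le2L\lambda\le4L$, and so
$\langle R,b_j\rangle_*\le16L\alpha$. Taking the inner product with $b_j$
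yields
\[
\theta_j^2\le\theta_{j-1}\theta_j+(1-\varepsilon)\theta_j^2+16L\alpha.
\]
Since $L\alpha=o(1)$ and $\theta_j\ge\zeta$, we obtain
$\theta_{j-1}\ge\varepsilon\theta_j/2$. \hfill$\blacksquare$

\begin{claim}\label{cl:close}
Let $j\ge2$ and $h\in\cH_{j-1}$. If $h'$ extends $h$ by one or two steps, then
$\|a^j_{h'}-b_j\|_*\le2k\sqrt\varepsilon\,\theta_j$.
\end{claim}

Fix $d\in\{1,2\}$, and let $h'$ range over the extensions of $h$ by $d$ steps.
If $h'\notin\cH_j$, then $a^j_{h'}=0$ by convexity. So
$\|a^j_{h'}\|_*\le\theta_j$ in all cases. The vectors $a^j_h$ and
$\sum_{h'}\Prb(h'\mid h)\,a^j_{h'}$ differ only in the contribution of
histories of length $|h|+2L$ or $|h|+2L+1$. By \eqref{eq:near}, this
contribution has $\|\cdot\|_*$-norm $o(1)$. Hence \eqref{eq:stable} and
Claim~\ref{cl:large} give
\[
\sum_{h'}\Prb(h'\mid h)\bigl(\theta_j^2-\langle a^j_{h'},b_j\rangle_*\bigr)
\le2\varepsilon\theta_j^2.
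\]
Every summand is nonnegative, and $\Prb(h'\mid h)\ge k^{-2}$. Thus
\[
\|a^j_{h'}-b_j\|_*^2\le2\bigl(\theta_j^2-\langle a^j_{h'},b_j\rangle_*\bigr)
\le4k^2\varepsilon\theta_j^2
\]
for every $h'$, as claimed. \hfill$\blacksquare$

\begin{claim}\label{cl:spread}
For every $j$, we have $\|s(b_j)\|\ge\theta_j/(10k)$.
\end{claim}

For a history $p$, let $\pi_p$ be the conditional distribution of the next arc.
Then
\begin{equation}\label{eq:parity}
\omega_{|p|+1}\|\pi_p\|\le\frac{\omega_{|p|}}{\lambda\sqrt{k-1}}.
\end{equation}
For odd $|p|$, this says that $\|\pi_p\|\le1/\sqrt{k-1}$, which holds by
fairness. For even $|p|$, it says that $\lambda/\sqrt k\le1/(\lambda\sqrt{k-1})$,
which holds because $\lambda^4\le e^{1/k}\le k/(k-1)$.

Fix a vertex $u$. By convexity, the restriction of $b_j$ to the arcs leaving
$u$ is at most $\sum_p\Prb(p\mid p_j)\,\omega_{|p|+1}\pi_p$. Here $p$ ranges
over the extensions of $p_j$ in $\cH_j$ that end at $u$ and have length at
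least $|p_j|+2L-1$. By \eqref{eq:parity}, this restriction has norm at most
$(\bar b_j(u)+\xi(u))/(\lambda\sqrt{k-1})$, where $\xi(u)$ is the sum of
$\omega_{|p|}\Prb(p\mid p_j)$ over those $p$ of length exactly $|p_j|+2L-1$. By
\eqref{eq:near}, $\|\xi\|=o(1)$. Summing squares over $u$, we get
\[
\sqrt{k-1}\,\|b_j\|\le\|\bar b_j\|/\lambda+o(1).
\]
In particular $\theta_j\le\sqrt2\,\|\bar b_j\|+o(1)$, so
$\|\bar b_j\|\ge2\theta_j/3$ by Claim~\ref{cl:large}. As
$1-1/\lambda\ge1/(5k)$, Lemma~\ref{lem:spread}(i) gives
$\|s(b_j)\|\ge2\theta_j/(15k)-o(1)\ge\theta_j/(10k)$. \hfill$\blacksquare$

\medskip
Now let $j$, the histories $h_i$ and the set $S$ be as in the statement. Let
$\beta(y)$ be the contribution to $\bar b_j(y)$ of the histories that do not
avoid $S$.

\begin{claim}\label{cl:avoid}
$\|\beta\|=o(1)$.
\end{claim}

We bound $\|\beta\|_1$ using Lemma~\ref{lem:walk}(i). The members of $\cL(p_j)$
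violating Definition~\ref{def:avoid}(i) end in a set of at most $Kk^{r+1}$
vertices, so their total weight is at most $2\alpha Kk^{r+1}$. The members of
length at least $T-r-1$ have total weight at most $\lambda(r+1)$. Any other
member $p$ that does not avoid $S$ has an extension $p'\in\cL(p_j)$ by at most
$r+1$ steps that ends in $S$. The weight of $p$ is at most $\lambda k^{r+1}$
times that of $p'$, and each $p'$ arises from at most $r+2$ histories $p$. So
these members have total weight at most $\lambda k^{r+1}(r+2)\cdot2\alpha K$.
Altogether $\|\beta\|_1=O(1)$, and therefore
$\|\beta\|^2\le2\alpha\|\beta\|_1=o(1)$. \hfill$\blacksquare$

\medskip
Let $\mathcal E$ be the set of extensions of $h_1,\dots,h_{j-1}$ by one or two
steps, so that $|\mathcal E|\le2mk^2$. Consider the vector
\[
\rho:=\beta+\sum_{h\in\mathcal E}\Bigl(|s(b_j)-s(a^j_h)|+\frac{c_h}{\kappa}\Bigr).
\]
Each $h_i$ lies in $\cH_{j-1}$. By Claims~\ref{cl:close} and~\ref{cl:avoid} and
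Lemmas~\ref{lem:spread}(ii) and~\ref{lem:cost},
\[
\|\rho\|\le o(1)+4mk^4\sqrt\varepsilon\,\theta_j+18mk^2\theta^2/\kappa
<\frac{\theta_j}{10k}.
\]
Indeed, the second term equals $\theta_j/(50k)$. The third is at most
$\zeta/(50k)\le\theta_j/(50k)$, because $\theta/\kappa=2^{-r/10}$ and $r$ is
large.

By Claim~\ref{cl:spread}, some vertex $y$ satisfies $s(b_j)(y)>\rho(y)$. Then
$\bar b_j(y)>\beta(y)$, so there is a history $h_j\in\cH_j$ that ends at $y$
and avoids $S$. Moreover, every $h\in\mathcal E$ satisfies
$s(a_h)(y)\ge s(a^j_h)(y)>c_h(y)/\kappa$, and hence is linked to $y$.
\end{proof}

\section{Proofs of Theorems \ref{thm:geodetic} and \ref{thm:counter}}\label{sec:proof}

We now assemble the subdivision. The walks corresponding to the arcs of $F$ are
concentrated near their ends. We therefore reserve the frequently used vertices
there, and apply Lemma~\ref{lem:select} to the rest.

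\begin{proof}[Proof of Theorem~\ref{thm:geodetic}]
Take the parameters of Section~\ref{sec:walk}, and let $g:=2L+1$. By deleting
arcs, we may assume that every out-degree in $D$ is $k$. Let $n:=|A(F)|\le mk$.
We may assume that $n\ge1$, since $|V(D)|\ge k^L\ge m$. Label the vertices of
$F$ by $1,\dots,m$ so that $i<j$ for every arc $ij$. Fix the walk from
Lemma~\ref{lem:walk} and the sets from Lemma~\ref{lem:nested}.

For $j=1,\dots,m$ in turn, we choose a history $h_j$, a vertex $v_j$, and sets
$O_j,I_j\subseteq V(D)$ with $|O_j|\le k^{r+2}$ and $|I_j|\le kr/\kappa$. Put
$S_j:=\bigcup_{i<j}(O_i\cup I_i)$. Then $|S_j|\le K$, and we let $h_j$ be given
by Lemma~\ref{lem:nested} with $S=S_j$.

\medskip\noindent\textbf{Arcs leaving $j$.}
If $j$ is a source and $|h_j|$ is odd, let $h_j^*$ be an extension of $h_j$ by
one step. Otherwise, let $h_j^*:=h_j$. Let $v_j$ be the last vertex of $h_j^*$.
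By fairness and the assumption on $F$, we can assign to the arcs $e$ leaving
$j$ distinct one-step extensions $h_e$ of $h_j^*$. Let $O_j$ be the set of last
vertices of the extensions of $h_j$ by at most $r+1$ steps. Then $v_j\in O_j$
and $O_j\cap S_j=\varnothing$. In particular, $v_1,\dots,v_j$ are distinct.

\medskip\noindent\textbf{Arcs entering $j$.}
There are at most $k$ arcs $e$ entering $j$, and for each of them $h_e$ is
linked to $v_j$. By Lemma~\ref{lem:robin}, there are pairwise disjoint sets
$U_e$ of in-neighbors of $v_j$ such that
\begin{equation}\label{eq:mass}
\sum_{u\in U_e}a_{h_e}(uv_j)\ge\frac{s(a_{h_e})(v_j)}{k}
>\frac{c_{h_e}(v_j)}{k\kappa}.
\end{equation}
Among the members of $\cL(h_e)$ whose last arc goes from $U_e$ to $v_j$, choose
$p_e$ at random with probability proportional to its weight. Let $A_e$ be the
set of vertices of $p_e$ in positions $|h_e|,\dots,|p_e|-1$. The vertices in
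the first $r$ of these positions form the \emph{initial part} of $e$, and those
in the last $r-1$ form its \emph{final part}. Thus $A_e$ is the union of these
two parts and the middle of $p_e$. Let $I_j$ be the set of vertices $w$ such
that, for some arc $e$ entering $j$, the final part of $e$ contains $w$ with
probability at least $\kappa$. This set is not random, and
$|I_j|\le kr/\kappa$. This completes step $j$.

\medskip
For an arc $e=ij$, every possible value of $A_e$ is the set of internal
vertices of a walk from $v_i$ to $v_j$. We say that the initial part of $e$ is
\emph{based at $i$} and its final part is \emph{based at $j$}. An initial part
based at $j$ is contained in $O_j$. Since $h_j$ avoids $S_j$, no part based at
$j$ meets $S_j$. Let $\mu_e(w)$ be the probability that $w$ lies in the middle
of $p_e$. By \eqref{eq:mass},
\begin{equation}\label{eq:middle}
\|\mu_e\|\le k\kappa.
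\end{equation}

Let $C_e$ be the set of vertices that lie in the initial part of $e$ with
probability at least $\tau$, or in its final part with probability at least
$\tau$. Then $|C_e|\le2r/\tau$. Put
\[
N_e:=\{v_1,\dots,v_m\}\cup\bigcup_{e'\ne e}C_{e'},
\qquad\text{so that}\qquad |N_e|\le m+2nr/\tau.
\]

\begin{claim}\label{cl:ends}
For every $w\in N_e$, each of the two parts of $e$ contains $w$ with
probability less than $\kappa$.
\end{claim}

There is an index $j$ such that either $w=v_j$, or $w$ lies with probability at
least $\tau$ in a part of an arc $e'\ne e$ based at $j$. In both cases
$w\in O_j\cup I_j$ and $w\notin S_j$. Consider a part of $e$, based at $i$ say.
If $i>j$, then $w\in S_i$, so this part never contains $w$. If $i<j$, then
$w\notin O_i\cup I_i$, so it contains $w$ with probability less than $\kappa$.

Let $i=j$, and suppose that this part can contain $w$. If $w=v_j$, or if one of
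the two parts in question is initial and the other final, then $v_j$ lies on a
closed walk of positive length at most $2r$. If both are initial, there are two
walks of length at most $r$ from $v_j$ to $w$ with different first arcs. If
both are final, there are two such walks from $w$ to $v_j$ with different last
arcs, as $U_e\cap U_{e'}=\varnothing$. Each case is impossible in a
$g$-geodetic digraph. \hfill$\blacksquare$

\medskip
By Claim~\ref{cl:ends}, \eqref{eq:middle} and the Cauchy--Schwarz inequality,
\[
\Prb(A_e\cap N_e\ne\varnothing)\le2\kappa|N_e|+k\kappa\sqrt{|N_e|}\le\frac12,
\]
since $r\kappa/\tau\to0$ as $r\to\infty$. Let $A_e'$ be $A_e$ conditioned on
being disjoint from $N_e$. Each of the two parts of $e$ has at most $r$
vertices, and contains any given vertex outside $C_e$ with probability less
than $\tau$. Conditioning at most doubles probabilities. Hence the vector with
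entries $\Prb(w\in A_e'\setminus C_e)$ has norm at most
\[
2\bigl(2\sqrt{r\tau}+k\kappa\bigr)\le1/n,
\]
again because $r$ is large.

By Lemma~\ref{lem:select}, there are possible values $B_e$ of $A_e'$ such that
the sets $B_e\setminus C_e$ are pairwise disjoint. As
$B_e\cap N_e=\varnothing$ for every $e$, the sets $B_e$ are themselves pairwise
disjoint and contain none of $v_1,\dots,v_m$. For each arc $e=ij$, there is a
walk, and hence a path, from $v_i$ to $v_j$ with all internal vertices in
$B_e$. These paths form a subdivision of $F$.
\end{proof}

It remains to disprove Conjecture~\ref{conj}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $g$. We construct the digraphs $D_c$ recursively, with $D_1$ a single
vertex. The digraph $D_{c+1}$ has levels $0,\dots,g$, and level $0$ consists of
one vertex $x$. For $0\le i<g$ and each vertex $v$ of level $i$, put a new copy
of $D_c$ into level $i+1$, and add all arcs from $v$ to this copy. Finally, add
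all arcs from level $g$ to $x$.

A directed cycle that misses $x$ lies in one copy of $D_c$, and a directed
cycle through $x$ meets every level. By induction, $D_{c+1}$ has digirth
greater than $g$.

Suppose that $D_{c+1}$ has a coloring with $c$ colors and no monochromatic
directed cycle. Since $\dic(D_c)\ge c$, every copy of $D_c$ contains all $c$
colors. Starting at $x$, we can therefore move $g$ times to a vertex of the
next level that has the color of $x$. Returning to $x$ closes a monochromatic
directed cycle. So $\dic(D_{c+1})\ge c+1$.

Every block of the underlying graph of $D_{c+1}-x$ is contained in a copy of
$D_c$ together with one further vertex. Hence
$\tw(D_{c+1}-x)\le\tw(D_c)+1$, and $\tw(D_{c+1})\le\tw(D_c)+2\le2c$. This
proves the first assertion.

Now let $c\ge1$ be any proposed value of $f(3)$. Walls are planar, have maximum
degree three and have unbounded treewidth. Let $F$ be an acyclic orientation of
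a wall of treewidth greater than $2c-2$. Treewidth does not increase under
taking minors, so for no value of $g$ does $D_c$ contain a subdivision of $F$.
\end{proof}

\section{Concluding remarks}

We have not tried to minimize the girth in Theorem~\ref{thm:main}. For fixed
$k$ it must grow with $|V(F)|$, since $D$ needs at least as many vertices as
$F$. For transitive tournaments this obstacle disappears, and the theorem of
K\"uhn and Osthus \cite{KO} leads to the following question.

\begin{problem}
Is there a constant $g_0$ such that, for all $k$, minimum out-degree $k$ and
girth at least $g_0$ force a subdivision of $TT_{k+1}$?
\end{problem}

Let $F$ be any acyclic digraph, and let $d\ge2$ be the largest of its
in-degrees and out-degrees. Eulerian orientations of regular graphs show that
minimum out-degree $d-1$ does not force a subdivision of $F$, however large the
girth. By Theorem~\ref{thm:geodetic}, minimum out-degree $d+1$ always suffices
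for large girth, and $d$ suffices unless some vertex of out-degree $d$ is not a
source. We do not know whether this exception is needed.

Finally, the digraphs in Theorem~\ref{thm:counter} contain many short cycles
that are not directed. This leaves open whether Corollary~\ref{cor:dic} extends
beyond acyclic digraphs.

\begin{problem}
Is there a function $f$ such that, for every digraph $F$, every digraph $D$
with $\dic(D)\ge f(\Delta(F))$ and sufficiently large girth contains a
subdivision of $F$?
\end{problem}

\end{document}
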